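\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\UNI}{\mathrm{UNI}}
\newcommand{\DISC}{\mathrm{DISC}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\nash}{\mathcal{N}}
\newcommand{\vc}[1]{\mathbf{#1}}

\title{Selling Public Goods Privately:\\ Exact Ratios and Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts prices for a good that each buyer shares with his neighbors. Feldman, Kempe, Lucier and Paes Leme proved that, for a fully public good and i.i.d.\ regular values, one uniform price earns in its worst equilibrium a constant fraction of the revenue of the best equilibrium under discriminatory prices. The best known ratios, due to Eden, Ezra and Feldman, are $4$ for i.i.d.\ regular values and $4e$ for non-identical regular values.

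We determine the optimal ratios for every number $n\ge2$ of agents. For i.i.d.\ values the ratio is exactly $(1-1/n)^{-(n-1)}<e$, and regularity is not needed. For independent regular values it is exactly $4$, and for arbitrary independent values it is exactly $\max\{4,n\}$.

We then turn to networks. For i.i.d.\ values and $d\ge 2$, the ratio is exactly $2d$ on $d$-regular graphs and exactly $4(d-1)$ on graphs of maximum degree $d$. Discriminatory prices restore a constant: on every network, for all independent values, some price vector comes within a factor $2.46$ of the best-equilibrium optimum in all of its equilibria.
\end{abstract}

\section{Introduction}

A firm that sells a shareable product competes with its own customers. A household that can borrow a ladder next door has little reason to buy one, and the same holds for a laboratory that can use an instrument down the hall. Demand for such goods depends on what each customer expects the others to do. One price can therefore support many equilibria with very different revenues.

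Feldman, Kempe, Lucier and Paes Leme~\cite{FKLP} modeled this situation as a Bayesian game on a graph, and evaluated prices by a demanding standard. The seller posts a single price and receives the revenue of the \emph{worst} equilibrium. The benchmark charges each agent a separate price and selects the \emph{best} equilibrium. Their main theorem bounds the ratio between the two by a constant when the graph is complete and the values are i.i.d.\ and regular. We ask what the right constant is, and what happens when each hypothesis is removed.

\subsection{Our Contribution}

\paragraph{Globally public goods}
Our main result, Theorem~\ref{thm:global}, gives the exact ratio on the complete graph.
\begin{center}
\begin{tabular}{lll}
\hline
Values & Earlier upper bound & Exact ratio\\
\hline
i.i.d., regular & $8$ \cite{FKLP}, then $4$ \cite{EEF} & $(1-1/n)^{-(n-1)}$\\
i.i.d., arbitrary & & $(1-1/n)^{-(n-1)}$\\
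independent, regular & $4e$ \cite{EEF} & $4$\\
independent, at most $k$ distributions ($2\le k\le n$) & & $\max\{4,k\}$\\
\hline
\end{tabular}
\end{center}
In the third row, the optimal guarantee is attained by charging half the median of the highest value.

\paragraph{Locally public goods}
For i.i.d.\ values and $d\ge2$, the same ratio is exactly $2d$ over $d$-regular graphs and exactly $4(d-1)$ over graphs of maximum degree $d$ (Theorem~\ref{thm:degree}). A lower bound of $d/8$ was given in~\cite{FKLP}. That paper also finds, for regular distributions on $d$-regular graphs, a network-independent price that approximates the best worst-case revenue of a uniform price. Its proof gives a factor of about $51$. We remove regularity of the distribution and obtain $2.29$ (Theorem~\ref{thm:oblivious}).

A constant ratio on all networks thus requires discriminatory prices. Theorem~\ref{thm:general} shows that they suffice, with ratio $2.46$, for every graph and all independent distributions. To our knowledge, no constant was known for general graphs.

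\subsection*{Related Work}

The model and its equilibrium condition come from~\cite{FKLP}. So do two arguments that we reuse: an agent who buys rarely must have neighbors who buy often, and symmetric equilibria bound the worst-case revenue from above.

The closest later work is by Eden, Ezra and Feldman~\cite{EEF}. Besides the bounds in the table, they study discriminatory prices on the complete graph, proving an upper bound of $5.83$ and a lower bound of $4/e$. On general networks, they show that finding prices within a factor $n^{1-\epsilon}$ of optimal is NP-hard. Our Theorem~\ref{thm:general} is accordingly an existence result.

Both papers pass through auctions for one private good. In particular, the bound $4e$ relies on the anonymous pricing theorem of Alaei et al.~\cite{AHNPY}, whose factor $e$ was sharpened to about $2.62$ by Jin et al.~\cite{JLQTX}. We avoid the loss in this comparison by bounding the public-good revenue directly. The only consequence of regularity that we use is the condition called quasi-regularity by Feng and Jin~\cite{FJ}, who trace it to Hartline and Roughgarden.

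\section{Models and Preliminaries}

The agents are the vertices $V=[n]$ of an undirected graph $G$. We write $N(i)$ for the neighbors of $i$, excluding $i$. For $I\subseteq V$, let $N(I)=\bigcup_{i\in I}N(i)$ and $N[I]=I\cup N(I)$. For vertex weights $\omega$, let $\omega(I)=\sum_{i\in I}\omega_i$.

The private values $v_i\ge0$ are independent, with known distributions $F_i$. We allow atoms. The seller posts prices $p_i>0$, and the agents decide simultaneously whether to buy. Agent $i$ receives $v_i$ if he or a neighbor buys, and pays $p_i$ if he buys.

\subsection{Equilibria and benchmarks}

We describe play by the vector $\vc z$ of purchase probabilities. Let $y_i(\vc z)=\prod_{j\in N(i)}(1-z_j)$. Agent $i$ gains $v_iy_i(\vc z)-p_i$ by buying, so $\vc z$ is an equilibrium exactly when
\begin{equation}\label{eq:nash}
\prob[v_iy_i(\vc z)>p_i]\;\le\; z_i\;\le\;\prob[v_iy_i(\vc z)\ge p_i]
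\qquad\text{for all }i.
\end{equation}
The left side is lower semicontinuous in $\vc z$ and the right side is upper semicontinuous. By Kakutani's theorem, the set $\nash_{\vc p}$ of equilibria is therefore nonempty, and it is compact. The same argument in one dimension gives a \emph{symmetric} equilibrium when the graph is regular, the values are i.i.d.\ and the price is uniform.

With $\rev(\vc p,\vc z)=\sum_ip_iz_i$, define
\[
\OPT=\sup_{\vc p}\max_{\vc z\in\nash_{\vc p}}\rev(\vc p,\vc z),\quad
\DISC=\sup_{\vc p}\min_{\vc z\in\nash_{\vc p}}\rev(\vc p,\vc z),\quad
\UNI=\sup_{p}\min_{\vc z\in\nash_{p\vc 1}}\rev(p\vc 1,\vc z).
\]

\subsection{Demand points and regularity}

A pair $(t,q)\in[0,\infty)\times[0,1]$ is a \emph{demand point} of agent $i$ if $\prob[v_i\ge t]\ge q$. A \emph{profile} assigns to each agent a demand point $(t_i,q_i)$ with $q_i<1$. Its \emph{value} is $\val=\sum_it_iq_iy_i(\vc q)$.

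\begin{lemma}\label{lem:basic}
(i) If $\vc z\in\nash_{\vc p}$ and $(t,q)$ is a demand point of $i$ with $z_i<q$, then $t\,y_i(\vc z)\le p_i$.
(ii) $\OPT$ is at most the supremum of $\val$ over all profiles.
\end{lemma}

\begin{proof}
If $t\,y_i(\vc z)>p_i$, then \eqref{eq:nash} gives $z_i\ge\prob[v_i\ge t]\ge q$. This proves (i). For (ii), take any equilibrium. Assign the demand point $(p_i/y_i(\vc z),z_i)$ to each agent with $z_i>0$, and $(0,0)$ to the others. The expression $\val$ then equals the revenue. To ensure $q_i<1$, multiply each $q_i$ by $1-\epsilon$ and let $\epsilon\to0$.
\end{proof}

As in~\cite{FKLP}, a \emph{regular} distribution has a density on an interval and a concave revenue curve $R(q)=qF^{-1}(1-q)$. Since $R$ is concave and non-negative, $R(q)/(1-q)$ is non-decreasing. Hence
\begin{equation}\label{eq:quasi}
t\cdot\frac{1-F(t)}{F(t)}\quad\text{is non-increasing on }\{t:F(t)>0\}.
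\end{equation}

\section{Pricing globally public goods}

\begin{theorem}\label{thm:global}
Let $G=K_n$ with $n\ge2$.
\begin{enumerate}
\item[(a)] If the values are i.i.d., then $\OPT\le(1-1/n)^{-(n-1)}\cdot\UNI$.
\item[(b)] If every $F_i$ is regular, then $\OPT\le4\cdot\UNI$. More precisely, if $\prod_iF_i(m)=\frac12$, then the price $m/2$ earns at least $\OPT/4$ in every equilibrium.
\item[(c)] If there are at most $k$ distinct distributions, $2\le k\le n$, then $\OPT\le\max\{4,k\}\cdot\UNI$.
\end{enumerate}
Each factor is best possible for every $n$ and $k$. In (a) and (b), this holds even for uniform distributions on intervals.
\end{theorem}

We first give two ways to turn a demand point into a uniform price with guaranteed revenue (Lemmas~\ref{lem:first} and~\ref{lem:second}). Read in reverse, these guarantees bound every demand point in terms of $\UNI$ (Lemma~\ref{lem:odds}). We then sum the bounds over a profile. This is easiest in terms of the odds $o_i=q_i/(1-q_i)$, since on the complete graph
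\begin{equation}\label{eq:odds}
\val=\frac{\sum_it_io_i}{\prod_i(1+o_i)}.
\end{equation}
The matching examples are in Appendix~\ref{app:examples}.

\begin{lemma}\label{lem:first}
Let $t>0$ and $g\in(0,1)$ satisfy $\prob[\max_iv_i<t]\le g$. Then the price $gt$ earns at least $tg(1-g)$ in every equilibrium.
\end{lemma}

\begin{proof}
If $z_i\ge\prob[v_i\ge t]$ for all $i$, then $\prod_i(1-z_i)\le g$. Otherwise, Lemma~\ref{lem:basic} gives $y_i(\vc z)\le g$ for some $i$, and again $\prod_i(1-z_i)\le g$. By the union bound, $\sum_iz_i\ge1-g$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $(t,q)$ be a demand point of all $n$ agents, with $t,q>0$. At the price $t(1-q/n)^{n-1}$, every equilibrium has $\sum_iz_i\ge q$.
\end{lemma}

\begin{proof}
Suppose that $Z=\sum_iz_i<q$, and let $a=z_1$ be the largest coordinate. We claim that $y_1(\vc z)\ge(1-Z/n)^{n-1}$. This is clear if $Z=0$. Otherwise, concavity gives $\ln(1-z_j)\ge(z_j/a)\ln(1-a)$ for all $j$, so
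\[
\ln y_1(\vc z)\ge\Big(\frac Za-1\Big)\ln(1-a)
=-Z+\sum_{r\ge1}\Big(\frac1r-\frac Z{r+1}\Big)a^r.
\]
As $Z<1$, the right side increases with $a$. Since $a\ge Z/n$, it is at least $(n-1)\ln(1-Z/n)$, proving the claim. Thus $t\,y_1(\vc z)$ strictly exceeds the price although $z_1<q$. This contradicts Lemma~\ref{lem:basic}.
\end{proof}

For the rest of this section, let $c=(1-1/n)^{n-1}$.

\begin{lemma}\label{lem:odds}
Let $(t,q)$ be a demand point of $\ell\ge1$ of the agents, with $q<1$ and $o=q/(1-q)$. Then
\begin{align}
to&\le(4o+1/\ell)\cdot\UNI,\label{eq:A}\\
to&\le(o/c+1)\cdot\UNI\qquad\text{if }\ell=n.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
We may assume $t,q>0$. Lemma~\ref{lem:first} with $g=\max\{\frac12,(1-q)^\ell\}$ gives $t\le\UNI/(g(1-g))$. If $g=\frac12$, this implies \eqref{eq:A}. Otherwise $\ell o\le(1+o)^\ell-1=(1-g)/g$, and \eqref{eq:A} follows from
\[
\frac{o}{g(1-g)}-4o=\frac{o(2g-1)^2}{g(1-g)}\le\frac{(2g-1)^2}{\ell g^2}\le\frac1\ell.
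\]
If $\ell=n$, Lemma~\ref{lem:second} gives $tq\le(1-q/n)^{-(n-1)}\UNI$. The factor on the right is convex in $q\in[0,1]$, so it is at most $(1-q)+q/c$. Dividing by $1-q$ yields \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:global}]
By Lemma~\ref{lem:basic}, it suffices to bound the value \eqref{eq:odds} of an arbitrary profile.

\medskip\noindent\emph{Part (a).}
The case $\UNI=\infty$ is trivial, and $\UNI=0$ forces $\val=0$ by \eqref{eq:A}. Otherwise, scale the values so that $\UNI=c$. We must show that $\val\le1$.

Let $o_1$ be the largest of the odds, and put $s=\sum_{i\ge2}o_i$ and $\beta=1-1/n$. Applying \eqref{eq:B} to agent $1$ and \eqref{eq:A} with $\ell=n$ to the others gives
\[
\sum_it_io_i\le o_1+4cs+c(1+\beta).
\]
For the denominator of \eqref{eq:odds}, we use $o_1s\ge\sum_{i\ge2}o_i^2\ge s^2/(n-1)$ to obtain
\[
\prod_i(1+o_i)\ge1+o_1+s+o_1s+\frac12\Big(s^2-\sum_{i\ge2}o_i^2\Big)
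\ge1+o_1+s+\frac{s^2}{2\beta}.
\]
Since $(4c-1)s-s^2/(2\beta)\le\beta(4c-1)^2/2$, it remains to check that
\begin{equation}\label{eq:num}
c(1+\beta)+\tfrac12\beta(4c-1)^2\le1.
\end{equation}
The left side equals $1$ for $n=2$ and $229/243$ for $n=3$. For $n\ge4$, we have $\frac14<c\le\frac{27}{64}$ and $\beta c<1/e$. The function $(4c-1)^2/(2c)$ increases for $c>\frac14$, so the left side of \eqref{eq:num} is
\[
c+\beta c\Big(1+\frac{(4c-1)^2}{2c}\Big)
\le\frac{27}{64}+\frac1e\Big(1+\frac{121}{216}\Big)<0.996.
\]

\medskip\noindent\emph{Part (b).}
By Lemma~\ref{lem:first}, the price $m/2$ earns at least $m/4$ in every equilibrium. We show that $\val\le m$. Let $b_i=1/F_i(m)-1$, so that $\sum_ib_i\le\prod_i(1+b_i)-1=1$. If $t_i\le m$, then $t_io_i\le mo_i$. If $t_i>m$, then $q_i\le1-F_i(t_i)$ and \eqref{eq:quasi} give $t_io_i\le mb_i$. Therefore
\[
\sum_it_io_i\le m\Big(1+\sum_io_i\Big)\le m\prod_i(1+o_i).
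\]

\medskip\noindent\emph{Part (c).}
Apply \eqref{eq:A} to each agent, with $\ell$ the number of agents who have his distribution. The terms $1/\ell$ sum to at most $k$, so
\[
\sum_it_io_i\le\Big(k+4\sum_io_i\Big)\UNI\le\max\{4,k\}\cdot\UNI\cdot\prod_i(1+o_i).\qedhere
\]
\end{proof}

The proof uses $\UNI$ only as an upper bound on the guarantees of Lemmas~\ref{lem:first} and~\ref{lem:second}. The seller can thus approach the stated ratios by optimizing these explicit guarantees, without computing any equilibrium.

\section{Pricing Locally Public Goods}

We first determine how much a uniform price loses on networks of bounded degree. We then show that discriminatory prices lose only a constant factor on every network.

\subsection{$d$-Regular and Bounded-Degree Graphs}

Throughout this subsection, the values are i.i.d.\ from an arbitrary distribution.

\begin{theorem}\label{thm:degree}
Let $d\ge2$. If $G$ is $d$-regular, then $\OPT\le2d\cdot\UNI$. If $G$ has maximum degree at most $d$, then $\OPT\le4(d-1)\cdot\UNI$. Both factors are best possible for every $d$.
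\end{theorem}

One buyer can satisfy many neighbors at once, and we control this effect with vertex weights. For $0<w\le1$, a \emph{$w$-packing} is a nonzero vector $\omega\in[0,w]^V$ with $\omega(N(j))\le1$ for all $j$. Lemma~\ref{lem:packing} derives a revenue guarantee from a packing, and Lemma~\ref{lem:reduction} compares it with $\OPT$. It then remains to choose the packing.

\begin{lemma}\label{lem:packing}
Let $\omega$ be a $w$-packing, $(t,q)$ a demand point with $t,q>0$, and $s\in(0,1)$. Every equilibrium at the price $(1-s)t$ has revenue at least $(1-s)\,tq\,\omega(V)/M$, where
\[
M=\max\big\{q/s,\;w+\min\{q/s,1\}\big\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} and the union bound, each agent $i$ has $z_i\ge q$ or $\sum_{j\in N(i)}z_j\ge s$. Hence
$1\le\mathbf 1\{z_i\ge q\}+\sum_{j\in N(i)}\min\{z_j/s,1\}$.
Multiplying by $\omega_i$ and summing gives
\[
\omega(V)\le\sum_j\big(w\cdot\mathbf 1\{z_j\ge q\}+\min\{z_j/s,1\}\big).
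\]
The $j$th term is at most $(z_j/q)(q/s)$ if $z_j<q$, and at most $(z_j/q)(w+\min\{q/s,1\})$ otherwise. Thus $\sum_jz_j\ge q\,\omega(V)/M$.
\end{proof}

\begin{lemma}\label{lem:reduction}
If $\omega$ is a $1$-packing, then
\[
\OPT\le\frac{4\,\UNI}{\omega(V)}\cdot A(G),\qquad\text{where}\quad
A(G)=\max_{I\text{ independent}}\Big(|I|+\tfrac12\big|V\setminus N[I]\big|\Big).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:packing} with $w=1$ and $s=q/2$, so that $M=2$. Since $(1-q/2)(1+q)\ge1$, every demand point satisfies
\[
tq\le\frac{2\,\UNI}{\omega(V)}(1+q)=\frac{4\,\UNI}{\omega(V)}\Big(q+\frac{1-q}2\Big).
\]
Given a profile, form a random set $X$ by including each $i$ independently with probability $q_i$. The members of $X$ with no neighbor in $X$ form an independent set $I$. We have $q_iy_i(\vc q)=\prob[i\in I]$ and $(1-q_i)y_i(\vc q)=\prob[i\notin N[X]]\le\prob[i\notin N[I]]$. Multiplying the displayed bound for $(t_i,q_i)$ by $y_i(\vc q)$ and summing over $i$ gives $\val\le 4\,\UNI\cdot A(G)/\omega(V)$.
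\end{proof}

For irregular graphs we need the following fact, proved in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
Let $d\ge2$. Every graph of maximum degree at most $d$ has a $1$-packing $\omega$ with $A(G)\le(d-1)\,\omega(V)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
In a $d$-regular graph, counting edges shows that $|N(I)|\ge|I|$ for every independent set $I$. Hence $A(G)\le n/2$, and Lemma~\ref{lem:reduction} with $\omega\equiv1/d$ gives the factor $2d$. Lemmas~\ref{lem:reduction} and~\ref{lem:weights} give the factor $4(d-1)$. Example~\ref{ex:degree} shows that both are tight.
\end{proof}

Against the weaker benchmark $\UNI$, a constant factor is possible even if the seller knows only the degree and the distribution.

\begin{theorem}\label{thm:oblivious}
Let $d\ge1$, and suppose that the supremum $\sigma$ of $tq(1-q)^d$ over demand points is positive and finite. Choose a demand point with $tq(1-q)^d\ge0.999\,\sigma$. On every $d$-regular graph, the price $0.6\,t$ earns at least $\UNI/2.29$ in every equilibrium.
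\end{theorem}

\begin{proof}
Every uniform price $p$ has a symmetric equilibrium $z\vc 1$. If $z>0$, then $(p/(1-z)^d,z)$ is a demand point, so $npz\le n\sigma$. Hence $\UNI\le n\sigma$.

Apply Lemma~\ref{lem:packing} with $\omega\equiv w=1/d$ and $s=0.4$, noting that $M\le w+q/s$. The revenue is at least $0.6\,ntq/(1+2.5\,dq)$. Moreover,
$(1+2.5\,dq)(1-q)^d\le\max_{x\ge0}(1+2.5x)e^{-x}=2.5\,e^{-0.6}$.
The revenue is therefore at least $0.24\,e^{0.6}\cdot0.999\,n\sigma>n\sigma/2.29$.
\end{proof}

\subsection{General Graphs, General Distributions}

\begin{theorem}\label{thm:general}
For every graph, all independent value distributions, and every $\eta\in(0,1)$,
\[
\OPT\le\frac{\ln(1/\eta)}{(1-\eta)^2}\cdot\DISC.
\]
For $\eta=2/7$, the factor is less than $2.46$.
\end{theorem}

The danger on a network is that an agent with a low price buys more often than planned and displaces many profitable neighbors. We guard against this by selling only to a set of agents that maximizes a potential. Optimality of the set is used twice. Comparing it with the deletion of one agent shows that extra purchases compensate for the revenue they put at risk. Comparing it with the set of displaced agents bounds the remaining loss.

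The potential and the prices are both built from the following discount function.

\begin{lemma}\label{lem:h}
There is an increasing convex bijection $h:[0,1]\to[0,1]$, differentiable on $(0,1)$, such that $h(y)\ge\frac{1-\eta}{\ln(1/\eta)}\,y$ and
\begin{equation}\label{eq:h}
h'(y)\big(y-h(y)u\big)\ge h(y)-\eta\,h(u)\qquad\text{for all }y\in(0,1),\ u\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Define $Y:[0,1]\to[0,1]$ by
\[
(1-\eta)Y(s)=
\begin{cases}
s\ln(1/\eta)&\text{if }s\le\eta,\\
s\ln(1/s)+s-\eta&\text{if }s\ge\eta.
\end{cases}
\]
Then $Y(0)=0$, $Y(1)=1$ and $(1-\eta)Y'(s)=\ln(1/\max\{s,\eta\})$. So $Y$ is increasing and concave. Its inverse $h$ is convex, is differentiable on $(0,1)$, and satisfies the linear lower bound.

Let $s=h(y)$. By convexity, $h(u)\ge s+h'(y)(u-y)$. Since $h'(y)=1/Y'(s)$, inequality \eqref{eq:h} follows from
\[
(1-\eta)y+(\eta-s)u\ge s\ln\big(1/\max\{s,\eta\}\big).
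\]
Substituting $y=Y(s)$, the left side minus the right side is $(\eta-s)u$ if $s\le\eta$, and $(s-\eta)(1-u)$ otherwise. Both are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a profile, and let $V^+=\{i:t_iq_i>0\}$. For $T\subseteq V^+$, define
\[
y_i^T=\prod_{j\in N(i)\cap T}(1-q_j),\qquad
\Phi(T)=\sum_{i\in T}t_iq_i\,h(y_i^T).
\]
Let $S$ maximize $\Phi$. By Lemma~\ref{lem:h},
\begin{equation}\label{eq:phi}
\Phi(S)\ge\Phi(V^+)\ge\frac{1-\eta}{\ln(1/\eta)}\cdot\val.
\end{equation}
For $i\in S$, write $y_i=y_i^S$ and $\pi_i=t_ih(y_i)>0$, so that $\Phi(S)=\sum_{i\in S}\pi_iq_i$. If $i$ has a neighbor in $S$, then $0<y_i<1$, and we put $\lambda_i=t_iq_iy_ih'(y_i)$.

Deleting $j$ from $S$ removes the term $\pi_jq_j$. It also raises $y_i$ by $y_iq_j/(1-q_j)$ for each $i\in N(j)\cap S$. By convexity of $h$, the term of such an $i$ grows by at least $\lambda_iq_j/(1-q_j)$. Optimality of $S$ therefore implies
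\begin{equation}\label{eq:local}
\sum_{i\in N(j)\cap S}\lambda_i\le\pi_j(1-q_j)\qquad\text{for all }j\in S.
\end{equation}

Fix $\epsilon\in(0,1)$. Offer each $i\in S$ the price $(1-\epsilon)\pi_i$. Offer all other agents a price $P$ so high that $\sum_{j\notin S}\prob[v_j\ge P]<\epsilon$. Let $\vc z$ be any equilibrium, and split $S$ into
\[
U=\{i\in S:z_i<q_i\}\qquad\text{and}\qquad B=S\setminus U.
\]
We have $\prod_{j\notin S}(1-z_j)>1-\epsilon$. Thus, for $i\in U$, Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:displaced}
\prod_{j\in N(i)\cap S}(1-z_j)<h(y_i).
\end{equation}
In particular, each $i\in U$ has a neighbor in $S$, so $\lambda_i$ is defined.

Put $x_j=z_j$ for $j\in U$ and $x_j=(z_j-q_j)/(1-q_j)$ for $j\in B$. These numbers lie in $[0,1]$. The left side of \eqref{eq:displaced} equals $(y_i/y_i^U)\prod_{j\in N(i)\cap S}(1-x_j)$. By the union bound,
\begin{equation}\label{eq:excess}
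\sum_{j\in N(i)\cap S}x_j\ge1-\frac{h(y_i)\,y_i^U}{y_i}\qquad\text{for all }i\in U.
\end{equation}
Combining these facts,
\begin{align*}
\sum_{j\in S}\pi_jz_j-\sum_{j\in B}\pi_jq_j
&\ge\sum_{j\in S}\pi_j(1-q_j)x_j\\
&\ge\sum_{i\in U}\lambda_i\sum_{j\in N(i)\cap S}x_j&&\text{by \eqref{eq:local}}\\
&\ge\sum_{i\in U}t_iq_i\,h'(y_i)\big(y_i-h(y_i)y_i^U\big)&&\text{by \eqref{eq:excess}}\\
&\ge\sum_{i\in U}\pi_iq_i-\eta\,\Phi(U)&&\text{by \eqref{eq:h}.}
\end{align*}
Since $\Phi(U)\le\Phi(S)$, we get $\sum_{j\in S}\pi_jz_j\ge(1-\eta)\Phi(S)$. So every equilibrium earns at least $(1-\epsilon)(1-\eta)\Phi(S)$. The theorem follows from \eqref{eq:phi} and Lemma~\ref{lem:basic}, by letting $\epsilon\to0$ and taking the supremum over profiles.
\end{proof}

\section{Concluding Remarks}

\paragraph{The constant for general networks}
We have not shown that $2.46$ is optimal in Theorem~\ref{thm:general}. The lower bound of~\cite{EEF} shows that some constant loss is unavoidable.

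\paragraph{Atoms}
Our upper bounds hold in particular in the atomless model of~\cite{FKLP}, and parts (a) and (b) of Theorem~\ref{thm:global} are tight there. Examples~\ref{ex:types} and~\ref{ex:degree} use atoms, and the latter depends on exact indifference. The constants of Theorem~\ref{thm:degree} might therefore be smaller for atomless distributions.

\paragraph{Negative externalities}
In the Hipster Game of~\cite{FKLP}, a buyer enjoys the good only if no neighbor buys. As observed there, the equilibrium condition is again \eqref{eq:nash}. All of our results thus apply to that game.

\appendix

\section{Revenue Gap Examples}\label{app:examples}

The first three examples are on $K_n$ and complete the proof of Theorem~\ref{thm:global}.

\begin{example}[Identical distributions]
Let all values be uniform on $[1-\epsilon,1]$. Offering $1-\epsilon$ to one agent and $2$ to the others shows that $\OPT\ge1-\epsilon$. At any uniform price $p$, consider a symmetric equilibrium $z\vc 1$. If $z>0$, then $p\le(1-z)^{n-1}$. Hence
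\[
\UNI\le\max_{z\in[0,1]}nz(1-z)^{n-1}=(1-1/n)^{n-1}.
\]
Letting $\epsilon\to0$ shows that part (a) is tight.
\end{example}

\begin{example}[Two regular distributions]
Let $v_1$ be uniform on $[1-\epsilon,1]$ and all other values uniform on $[0,1]$. Again $\OPT\ge1-\epsilon$. A uniform price $p\ge1$ earns nothing. For $p<1$, let $z_2=1-p$ and $z_i=0$ for $i\ne2$. Then $y_2(\vc z)=1$ and $y_i(\vc z)=p$ for $i\ne2$, so \eqref{eq:nash} holds. Thus $\UNI\le\max_pp(1-p)=\frac14$. This shows that part (b) is tight, and so is part (c) for $k\le4$.
\end{example}

\begin{example}[Many distributions]\label{ex:types}
We adapt the standard example against anonymous pricing of a private good (see~\cite{AHNPY}). Split the agents into groups of sizes $n_1,\dots,n_k\ge1$, and let $H>2$. An agent in group $r$ has value $H^r$ with probability $H^{-r}/n_r$, and $0$ otherwise.

A uniform price above $H^k$ earns nothing. For any other price $p$, let $r\ge1$ be least with $p\le H^r$. The revenue is at most $H^r\sum_{r'\ge r}H^{-r'}\le H/(H-1)$.

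Now let $\theta=1-1/(H-1)$ and offer group $r$ the price $\theta H^r$. In any equilibrium $\sum_jz_j<1/(H-1)$, so $y_i(\vc z)>\theta$ for all $i$. Every agent with positive value therefore buys, and $\OPT\ge\theta k$. Letting $H\to\infty$ shows that part (c) is tight for $k\ge4$.
\end{example}

\begin{example}[Bounded degree]\label{ex:degree}
Let every value equal $1$. Take $G$ to be either $K_{d,d}$ or the tree with two adjacent centers, each having $d-1$ leaves. Selling only to a maximum independent set gives $\OPT\ge d$ and $\OPT\ge2(d-1)$, respectively.

Both graphs have an edge $\{a,b\}$ such that every vertex has exactly one neighbor in $\{a,b\}$. At a uniform price $p\le1$, let $z_a=z_b=1-p$ and let nobody else buy. Then $y_i(\vc z)=p$ for all $i$, so all agents are indifferent and $\vc z$ is an equilibrium. Prices above $1$ earn nothing. Hence $\UNI\le\max_p2p(1-p)=\frac12$, and the ratios are at least $2d$ and $4(d-1)$.
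\end{example}

\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

\paragraph{The case $d=2$}
The quantity $A(G)$ is additive over components, each of which is a cycle or a path (possibly a single vertex). A component with $m$ vertices contributes $\max_I(m+|I|-|N(I)|)/2$.

On a cycle this is at most $m/2$, and we take $\omega\equiv\frac12$. A path has a matching of $\lfloor m/2\rfloor$ edges, so it contributes at most $\lceil m/2\rceil$. There we use the weights $1,1,0,0,1,1,0,0,\dots$ along the path. They form a $1$-packing of total weight at least $\lceil m/2\rceil$.

\paragraph{The case $d\ge3$}
We construct $\mu\in[\frac12,1]^V$ such that
\begin{equation}\label{eq:mu}
\mu(N(j))\le d-1\ \text{ for all }j,\qquad
\mu(N[I])\ge|I|\ \text{ for all independent }I.
\end{equation}
Then $A(G)\le\mu(V)$, and $\omega=\mu/(d-1)$ is the required packing.

Call a vertex \emph{full} if its degree is $d$, and \emph{core} if it and all its neighbors are full. Each full vertex makes a \emph{request} of each of its neighbors. The request is $\frac1{2(d-1)}$ if the requesting vertex has a core neighbor, and $\frac1d$ otherwise. Let $\delta_i=\frac12$ if $i$ is core. Otherwise, let $\delta_i$ be the largest request made of $i$, or $0$ if there is none. Set $\mu_i=1-\delta_i$. Every $\delta_i$ is at least each request made of $i$, and every non-core vertex has $\mu_i\ge1-\frac1d$.

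If $j$ is full and has a core neighbor, then $\delta(N(j))\ge\frac12+\frac{d-1}{2(d-1)}=1$. If $j$ is full and has none, then $\delta(N(j))\ge d\cdot\frac1d=1$. All other vertices have at most $d-1$ neighbors. This proves the first condition in \eqref{eq:mu}.

For the second, let each vertex $i$ send a total amount $\delta_i$ to its neighbors. A core vertex sends $\frac1{2d}$ to each neighbor. A full non-core vertex sends everything to one non-full neighbor. A non-full vertex with $\delta_i>0$ sends everything to a neighbor that requested $\delta_i$. We check that each vertex $j$ receives at most $\mu_j$.
\begin{itemize}
\item If $j$ is not full, it receives only from full non-core vertices. The total is at most $\frac{d-1}d\le\mu_j$.
\item If $j$ is core, it receives only from core vertices. The total is at most $\frac12=\mu_j$.
\item If $j$ is full and non-core and has a core neighbor, it receives $\frac1{2d}$ from that neighbor and at most $\frac1{2(d-1)}$ from each other one. As $d\ge3$, the total is at most $\frac12+\frac1{2d}\le1-\frac1d\le\mu_j$.
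\item If $j$ is full and non-core and has no core neighbor, it receives only from non-full neighbors, at most $\frac1d$ from each. If $j$ has a full neighbor, the total is at most $\frac{d-1}d\le\mu_j$. Otherwise no request is made of $j$, and $\mu_j=1$.
\end{itemize}
Everything sent by an independent set $I$ arrives in $N(I)$, which is disjoint from $I$. Hence $\delta(I)\le\mu(N(I))$, and $\mu(N[I])=|I|-\delta(I)+\mu(N(I))\ge|I|$. \qed

\end{document}
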